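\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{{\mathbb{Z}_+}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[A minimal weakly mixing almost HY-system]
{An elementary construction of a minimal weakly mixing almost HY-system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Yan and Ye proved that some minimal weakly mixing system induces a
$P$-system on its space of probability measures. Their proof rests on
Lehrer's strengthening of the Jewett--Krieger theorem. Here such a system is
defined by a one-line recursion on words, and each required property is read
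off from the recursion. The only measure theory needed is the basic theory of
the weak$^*$-topology.
\end{abstract}

\maketitle

\section{Introduction}

A {\it topological dynamical system} (t.d.s.) $(X,T)$ consists of a compact
metric space $X$ and a continuous surjection $T:X\to X$. The map $T$ also acts
on the non-empty closed subsets of $X$ and on the Borel probability measures on
$X$, which gives the induced systems $(K(X),T_K)$ and $(M(X),T_M)$. Their study
goes back to Bauer and Sigmund \cite{BS75}.

\medskip

An induced system can have dense periodic points when $X$ has no periodic point
at all. By a theorem of Jian Li \cite{Li14}, the systems for which $K(X)$ is a
$P$-system are the HY-systems, a class coming from the work of Huang and Ye
\cite{HY05}. Jie Li, Yan and Ye \cite{LYY15} identified the corresponding class
for $M(X)$, the almost HY-systems. They separated the two classes by proving
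that {\it there is a (nontrivial) minimal weakly mixing almost HY-system}
\cite[Theorem 4.11]{LYY15}.

\medskip

Their proof, for which they acknowledge a suggestion of Weiss, starts from
Lehrer's theorem \cite{Leh87} that every aperiodic ergodic system has a
strictly ergodic, topologically mixing model. They apply it to the dyadic
adding machine and carry periodic measures through the isomorphism. The use of
Lehrer's theorem can be replaced by a particular model due to Downarowicz and
Kasjan \cite[Example 5.2]{DK15}. That model, presented as a sketch, comes from
a regular Toeplitz subshift by an infinite sequence of conjugacies which
converges almost everywhere to an isomorphism. On both routes one has to
produce a model, establish the isomorphism, and then transfer the measures.

\medskip

In this paper we prove the theorem without any of these three steps (Theorem
\ref{thm:main}). The system is generated by the words
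$$B_0=0,\qquad B_{n+1}=(B_n1)^{h_n}B_n^{a_n},$$
where $h_n$ is the length of $B_n$ and $a_n\ge 2^n(h_n+1)$. The inserted symbols
$1$ shift the copies of $B_n$ through all residues modulo $h_n$, and this gives
weak mixing. As there are exactly $h_n$ of them, the remaining copies, which
are the great majority, are back in residue $0$, and this gives periodic
measures. The table shows the plan of the proof.

\begin{table}[!h]
\caption{From the recursion to the dynamics}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
copies of $B_n$ occur & consequence & proof\\
\hline
with bounded gaps & minimality & Lemma \ref{lem:min}\\
\hline
at all distances $h_n^2,\ldots,h_n^2+h_n$ & weak mixing & Lemma \ref{lem:wm}\\
\hline
at most multiples of $h_n$ & dense periodic measures & Lemma \ref{lem:per}\\
\hline
\end{tabular}
\end{center}
\end{table}

The proof is complete at the end of Section 3. Section 4 contains two
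supplements. For suitable $a_n$ the example is a uniquely ergodic model of the
dyadic adding machine, like the one in \cite{LYY15}. A small change in the
recursion gives the proximal example asked for in \cite{LYY15}, first obtained
by Lian, Shao and Ye \cite{LSY} from another model theorem.

\medskip

The ingredients of the recursion have precedents. Producing weak mixing by
single spacers is Chacon's idea \cite{Cha69}, and weak mixing of rank-one
subshifts with bounded spacers was characterized by Gao and Ziegler \cite{GZ}.
Adams, Ferenczi and Petersen \cite{AFP17} presented the dyadic adding machine
by a rank-one recursion in which a whole copy of $B_n$ is replaced by spacers
(see also \cite[Example A.4]{Dan}); that subshift is not minimal. We insert the
$h_n$ spacers one at a time instead. Disturbing the phase on sets of summable
densities is also the principle of \cite[Example 5.2]{DK15}, the closest
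earlier example. Minimal, topologically weakly mixing systems with rational
measurable eigenvalues were further constructed by Durand, Frank and Maass
\cite[Corollary 29]{DFM} and, among rank-one subshifts, by Arbul\'u and Durand
\cite{AD}. None of these results is used below. What we add is a choice of
words for which the theorem can be checked directly.

\section{Preliminary}

\subsection{Basic definitions and notations}
We write $\Z=\{0,1,2,\ldots\}$ and $\N=\{1,2,\ldots\}$. For a t.d.s. $(X,T)$
and $U,V\subset X$, put
$$N(U,V)=\{n\in\Z: U\cap T^{-n}V\neq\emptyset\}.$$
The system is called
\begin{itemize}
\item {\it minimal} if every orbit is dense;
\item {\it transitive} if $N(U,V)$ is infinite for all non-empty open $U,V$;
\item {\it totally transitive} if $T^k$ is transitive for all $k\in\N$;
\item {\it weakly mixing} if $T\times T$ is transitive;
\item a {\it $P$-system} if it is transitive and has dense periodic points.
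\end{itemize}

\subsection{Probability measures spaces}
The space $M(X)$ is compact and metrizable in the weak$^*$-topology, and
$T_M\mu=\mu\circ T^{-1}$ defines a continuous affine map on it. For $r\in\N$
the map
$$\Phi_r:X^r\to M(X),\qquad
\Phi_r(y_1,\ldots,y_r)=\frac1r\sum_{i=1}^r\delta_{y_i},$$
is continuous and intertwines $T\times\cdots\times T$ with $T_M$. The union of
the sets $\Phi_r(X^r)$ consists of the finitely supported measures with
rational weights, so it is dense in $M(X)$.

\begin{de}[\cite{LYY15}]
A totally transitive t.d.s. $(X,T)$ is an {\it almost HY-system} if, given a
non-empty open set $U$ and $\epsilon>0$, some periodic point $\mu$ of $T_M$
satisfies $\mu(U)>1-\epsilon$. It is an {\it HY-system} if every non-empty open
set contains a non-empty closed set $Y$ with $T^kY\subset Y$ for some $k\in\N$.
\end{de}

\subsection{Subshifts}
From now on $T$ is the left shift on $\{0,1\}^{\Z}$. The length of a word $u$
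is $|u|$, and $u^k$ is the concatenation of $k$ copies of $u$ (empty if $k=0$).
Let $X$ be the orbit closure of a point $x$. Every word occurring in a point of
$X$ then occurs in $x$. The set $[u]$ of points of $X$ which begin with $u$ is
open and closed, and the sets $[u]$ with $u$ a prefix of $x$ form a
neighborhood base at $x$.

\section{Dynamic properties of the example}

Let $B_0=0$. Given $B_n$, put $h_n=|B_n|$, take any integer
$a_n\ge 2^n(h_n+1)$, and set
\begin{equation}\label{eq:rec}
B_{n+1}=\underbrace{(B_n1)^{h_n}}_{\text{head}}\;
\underbrace{B_n^{a_n}}_{\text{tail}}.
\end{equation}
The smallest choices give $B_1=0100$ and $B_2=(01001)^4(0100)^{10}$. Since
$h_{n+1}=h_n(h_n+1+a_n)$, we have $h_n\mid h_{n+1}$ and $h_n\ge 4^n$. Moreover,
\begin{equation}\label{eq:head}
\text{the length $h_n(h_n+1)$ of the head is a multiple of $h_n$ and is less
than $2^{-n}h_{n+1}$.}
\end{equation}
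Each $B_n$ is a prefix of $B_{n+1}$. Let $x$ be the point which begins with all
the $B_n$, and let $X$ be its orbit closure.

\subsection{Minimality}

\begin{lem}\label{lem:min}
$(X,T)$ is a minimal t.d.s.
\end{lem}

\begin{proof}
Fix $m$. By induction, every $B_n$ with $n\ge m$ has the form
$B_ms_1B_ms_2\cdots B_m$, where each $s_i$ is empty or equal to $1$. So every
word of length $2h_m$ in $x$ contains $B_m$. Hence the orbit of any $y\in X$
visits every $[B_m]$. Its closure therefore contains $x$ and equals $X$.
Applying this to $Tx$ gives $TX=X$.
\end{proof}

\subsection{Weak mixing}
One sequence of times works for all pairs of open sets. Put $t_n=h_n^2+n$.

\begin{lem}\label{lem:wm}
Let $U,V\subset X$ be non-empty open sets and $j\in\Z$. Then $t_n+j\in N(U,V)$
for all large $n$.
\end{lem}

\begin{proof}
Choose $p,q\in\Z$ with $T^px\in U$ and $T^qx\in V$. For large $n$ we have
$T^p[B_n]\subset U$ and $T^q[B_n]\subset V$, and the integer $i=n+j+p-q$ lies in
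$[0,h_n]$. Since $a_n\ge h_n+1$, the word
$$(B_n1)^i\,B_n^{h_n-i}\,B_n$$
occurs in $B_{n+1}$, where the head meets the tail. Let $y\in X$ begin with this
word. As $i(h_n+1)+(h_n-i)h_n=h_n^2+i$, both $y$ and $T^{h_n^2+i}y$ lie in
$[B_n]$. Thus $T^py\in U$ and $T^{t_n+j}(T^py)=T^q(T^{h_n^2+i}y)\in V$.
\end{proof}

\subsection{$P$-system}
The periodic measures come from the usual Krylov--Bogolyubov averages, taken
for a power of $T$.

\begin{lem}\label{lem:per}
For each $m\in\N$ there is $\mu_m\in M(X)$ with $T_M^{h_m}\mu_m=\mu_m$ and
$\mu_m([B_m])\ge 1-2^{1-m}$. In particular, $\mu_m\to\delta_x$.
\end{lem}

\begin{proof}
For $n\ge m$, cut $B_n$ into $N_n=h_n/h_m$ consecutive blocks of length $h_m$,
and let $e_n$ be the proportion of these blocks which differ from $B_m$. Then
$e_m=0$. By \eqref{eq:head}, the head of $B_{n+1}$ consists of whole blocks,
which form a proportion less than $2^{-n}$ of all the blocks. The blocks in the
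tail are those of $B_n$, repeated $a_n$ times. So $e_{n+1}\le e_n+2^{-n}$, and
$e_n\le 2^{1-m}$ for all $n\ge m$. The measures
$\nu_n=\frac1{N_n}\sum_{i=0}^{N_n-1}\delta_{T^{ih_m}x}$ satisfy
$$\nu_n([B_m])=1-e_n\qquad\text{and}\qquad
T_M^{h_m}\nu_n-\nu_n=\frac{\delta_{T^{h_n}x}-\delta_x}{N_n}\longrightarrow 0.$$
As the indicator of $[B_m]$ is continuous, any limit point of $(\nu_n)$ can be
taken for $\mu_m$.
\end{proof}

The theorem of Li, Yan and Ye now follows, in both of its formulations.

\begin{thm}\label{thm:main}
$(X,T)$ is an infinite minimal weakly mixing almost HY-system, and
$(M(X),T_M)$ is a $P$-system.
\end{thm}

\begin{proof}
Minimality is Lemma \ref{lem:min}. By Lemma \ref{lem:wm}, for finitely many
non-empty open sets $U_i,V_i$, the intersection $\bigcap_i N(U_i,V_i)$ contains
$t_n$ for all large $n$. So every product system $X^r$ is transitive, and in
particular $X$ is weakly mixing. Given $k\in\N$, the same lemma shows that
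$N(U,V)$ contains $t_n,\ldots,t_n+k-1$ for all large $n$, hence infinitely many
multiples of $k$. So $X$ is totally transitive. A finite minimal totally
transitive system is a single point, while $[0]$ and $[1]$ are both non-empty.
Thus $X$ is infinite.

Let $U$ be non-empty and open, and choose $p$ with $T^px\in U$. For large $m$ we
have $T^p[B_m]\subset U$, so by Lemma \ref{lem:per} the periodic measure
$T_M^p\mu_m$ gives $U$ mass at least $1-2^{1-m}$. Hence $(X,T)$ is an almost
HY-system.

It remains to consider $M(X)$. The measures
$\frac1r\sum_{i=1}^r\delta_{T^{p_i}x}$ are dense in it. Each of them is the
limit, as $m\to\infty$, of the measures $\frac1r\sum_{i=1}^rT_M^{p_i}\mu_m$,
which are fixed by $T_M^{h_m}$. So periodic points are dense. Finally, let
$W,W'\subset M(X)$ be non-empty and open. Taking a common denominator, we find
$r$ such that $\Phi_r(X^r)$ meets both sets. Then $N(W,W')$ contains
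$N(\Phi_r^{-1}W,\Phi_r^{-1}W')$, which is infinite since $X^r$ is transitive.
\end{proof}

\begin{rem}
The example separates the two classes, since it is not an HY-system. Indeed,
let $Y$ be non-empty and closed with $T^kY\subset Y$. By minimality the closed
sets $Y,TY,\ldots,T^{k-1}Y$ cover $X$, so some $T^iY$ has non-empty interior.
This set is invariant under the transitive map $T^k$, so it equals $X$. Then
$Y\supset T^kY=T^{k-i}X=X$. In particular $Y\not\subset[0]$.
\end{rem}

\section{Further properties}

Nothing in this section is needed for Theorem \ref{thm:main}.

\subsection{The invariant measure}
The system in \cite{LYY15} is by construction a uniquely ergodic model of the
dyadic adding machine. Ours can be given this property too, since we may choose
$a_n$ so that every $h_n$ is a power of $2$. General criteria for a rank-one
transformation to be isomorphic to an adding machine are given in
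\cite{FGHSW}; we argue directly.

\begin{prop}
$(X,T)$ has a unique invariant measure $\nu$. If every $h_n$ is a power of $2$,
then $(X,T,\nu)$ is isomorphic to the dyadic adding machine.
\end{prop}

\begin{proof}
Let a word $u$ occur $c_n$ times in $B_n$. The point $x$ is a concatenation of
the words $B_n$ and $B_n1$, and the number of occurrences of $u$ in $x$ starting
in any one of them is between $c_n$ and $c_n+|u|$. Integrating long ergodic
averages of the indicator of $[u]$, we get
$$\frac{c_n}{h_n+1}\le\nu([u])\le\frac{c_n+|u|}{h_n}$$
for every invariant $\nu\in M(X)$. The two bounds differ by at most
$(|u|+1)/h_n$, so $\nu$ is unique.

Now let every $h_n$ be a power of $2$. The adding machine is the map
$g\mapsto g+1$ on the group $G$ of $2$-adic integers, with Haar measure
$\lambda$. Let $g_n\in[0,h_n)$ be the residue of $g$ modulo $h_n$. By
\eqref{eq:head} and the Borel--Cantelli lemma, almost every $g$ satisfies
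$$g_{n+1}\ge h_n(h_n+1)\quad\text{and}\quad g_n<h_n-n
\qquad\text{for all large } n.$$
For such $n$, position $g_{n+1}$ of $B_{n+1}$ is position $g_n$ of a copy of
$B_n$ in the tail. So $T^{g_{n+1}}x$ and $T^{g_n}x$ have the same first $n$
symbols, and $\pi(g)=\lim_nT^{g_n}x$ exists. Also $(g+1)_n=g_n+1$ for large $n$,
so $\pi(g+1)=T\pi(g)$. Hence $\pi$ carries $\lambda$ to $\nu$.

The closed subspace $H=\{f\circ\pi:f\in L^2(\nu)\}$ of $L^2(\lambda)$ is
invariant under translation by $1$. Since $\Z$ is dense in $G$, it is invariant
under all translations, so it is spanned by the characters it contains. These
characters form a group, because products and conjugates of bounded functions
in $H$ belong to $H$. The group is infinite, because $\nu$ has full support in
the infinite space $X$. The dual of $G$ is the group of roots of unity of
$2$-power order, whose proper subgroups are all finite. Thus $H=L^2(\lambda)$,
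and $\pi$ is an isomorphism.
\end{proof}

The models of \cite{Leh87} and \cite{DK15} are even topologically mixing. This
is not part of \cite[Theorem 4.11]{LYY15}, and we do not claim it for our
example.

\subsection{A proximal $E$-system}
An {\it $E$-system} is a transitive t.d.s. with an invariant measure of full
support. A t.d.s. with metric $\rho$ is {\it proximal} if
$\liminf_n\rho(T^ny,T^nz)=0$ for all points $y,z$. The following result answers
the question at the end of \cite[Section 4]{LYY15}. It was first obtained from
the model theorem of \cite{LSY}.

\begin{prop}
There is an infinite weakly mixing proximal $E$-system $(X,T)$ such that
$(M(X),T_M)$ is a $P$-system.
\end{prop}

\begin{proof}
Define $h_n$, $a_n$, $x$ and $X$ as in Section 3, with \eqref{eq:rec} replaced by
$$B_{n+1}=(B_n1)^{h_n}B_n^{a_n}1^{h_n}.$$
The proof of Lemma \ref{lem:wm} is unchanged, and the lemma implies $TX=X$. In
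Lemma \ref{lem:per}, the new run $1^{h_n}$ consists of whole blocks and is
shorter than the head, so the lemma holds with $2^{2-m}$ in place of $2^{1-m}$.
As in Theorem \ref{thm:main}, $X$ is weakly mixing and $M(X)$ is a $P$-system.
The point $x$ contains infinitely many symbols $0$ and arbitrarily long runs of
$1$, so its orbit is infinite.

The measure $\bar\mu_m=\frac1{h_m}\sum_{i=0}^{h_m-1}T_M^i\mu_m$ is invariant. If
$m\ge3$ and $T^p[B_m]\subset U$, then $\bar\mu_m(U)\ge\bar\mu_m([B_m])>0$. So
$\sum_{m\ge1}2^{-m}\bar\mu_m$ has full support, and $X$ is an $E$-system.

For each $n$, the point $x$ is a concatenation of copies of $B_{n+1}$ and of
symbols $1$. A word of length $3h_{n+1}$ in $x$ therefore either contains
$B_{n+1}$ or has only symbols $1$ in its middle third. In both cases it contains
$1^{h_n}$. Let $y,z\in X$. Applying this observation with a larger index, we
find arbitrarily distant intervals of length $3h_{n+1}$ on which $y$ is
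constantly $1$. Each of them contains an interval of length $h_n$ on which $z$
is also constantly $1$. Since $n$ is arbitrary, $X$ is proximal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP17} T. Adams, S. Ferenczi and K. Petersen, {\it Constructive
symbolic presentations of rank one measure-preserving systems}, Colloq. Math.
{\bf 150} (2017), 243--255.

\bibitem{AD} F. Arbul\'u and F. Durand, {\it Dynamical properties of minimal
Ferenczi subshifts}, arXiv:2207.14097.

\bibitem{BS75} W. Bauer and K. Sigmund, {\it Topological dynamics of
transformations induced on the space of probability measures}, Monatsh. Math.
{\bf 79} (1975), 81--92.

\bibitem{Cha69} R. V. Chacon, {\it Weakly mixing transformations which are not
strongly mixing}, Proc. Amer. Math. Soc. {\bf 22} (1969), 559--562.

\bibitem{Dan} A. I. Danilenko, {\it Rank-one actions, their $(C,F)$-models and
constructions with bounded parameters}, arXiv:1610.09851.

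\bibitem{DK15} T. Downarowicz and S. Kasjan, {\it Odometers and Toeplitz systems
revisited in the context of Sarnak's conjecture}, Studia Math. {\bf 229} (2015),
45--72; arXiv:1502.02307.

\bibitem{DFM} F. Durand, A. Frank and A. Maass, {\it Eigenvalues of minimal
Cantor systems}, arXiv:1504.00067.

\bibitem{FGHSW} M. Foreman, S. Gao, A. Hill, C. E. Silva and B. Weiss,
{\it Rank-one transformations, odometers, and finite factors}, arXiv:1910.12645.

\bibitem{GZ} S. Gao and C. Ziegler, {\it Topological mixing properties of
rank-one subshifts}, arXiv:1806.11005.

\bibitem{HY05} W. Huang and X. Ye, {\it Dynamical systems disjoint from any
minimal system}, Trans. Amer. Math. Soc. {\bf 357} (2005), 669--694.

\bibitem{Leh87} E. Lehrer, {\it Topological mixing and uniquely ergodic
systems}, Israel J. Math. {\bf 57} (1987), 239--255.

\bibitem{Li14} Jian Li, {\it Equivalent conditions of Devaney chaos on the
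hyperspace}, J. Univ. Sci. Technol. China {\bf 44} (2014), 93--95.

\bibitem{LYY15} Jie Li, K. Yan and X. Ye, {\it Recurrence properties and
disjointness on the induced spaces}, Discrete Contin. Dyn. Syst. {\bf 35}
(2015), 1059--1073; arXiv:1312.2056.

\bibitem{LSY} Z. Lian, S. Shao and X. Ye, {\it Weakly mixing, proximal
topological models for ergodic systems and applications}, arXiv:1407.1978.

\end{thebibliography}

\end{document}
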